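\documentclass[a4paper,10pt]{amsart}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\ord}{ord}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
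\newcommand{\aA}{\mathcal{A}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\jJ}{\mathcal{J}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\oO}{\mathcal{O}}

\begin{document}

\title[Rigid modules in three variables]{Rigid modules over Artinian complete intersections \\ in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study self-extensions of modules over an Artinian complete intersection $\Lambda$ of embedding dimension at most three, which contains a field or is unramified. We prove that the length of $\Ext^1_\Lambda(N,N)$ is at least the complexity of $N$. In particular, every rigid $\Lambda$-module is free. The corresponding statement for general Artinian Gorenstein rings is known to be false.

The proof compares the deformations of a module on a regular 3-fold with its deformations on a divisor. A truncated Euler characteristic on the divisor reduces this comparison to cyclic modules, which we treat using pairs of commuting matrices.
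\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A finitely generated module $N$ over a commutative Noetherian local ring $\Lambda$ is called \emph{rigid} if $\Ext^1_\Lambda(N,N)=0$, i.e.~if all its first order deformations are trivial. Over an Artinian ring, the obvious examples are the free and the injective modules, and these coincide when the ring is Gorenstein. It has long been asked whether an Artinian Gorenstein local ring has any other rigid modules. This question is a strong form of the conjecture of Auslander-Reiten \cite{AR} for such rings; see e.g.~\cite{HSV, Lindo, DEL}. There are no others when the cube of the maximal ideal is zero \cite{Hoshino, HSV}, or when $\Lambda$ is the group algebra of an abelian $p$-group in characteristic $p$ (by \cite[Ch.~IX]{Serre}). Lindo \cite{Lindo} showed that there are no others among the ideals of $\Lambda$.

In general, however, non-free rigid modules do exist, as was recently shown by B\"ohmler-Marczinzik \cite{BM}. The one-dimensional counterpart of the question, the conjecture of Huneke-Wiegand \cite{HW}, was disproved by Pham \cite{Pham} and Christensen-Gerko-Iyengar \cite{CGI}. These examples leave open the case of complete intersections.

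\begin{ques}\label{question}
Is every rigid module over an Artinian local complete intersection free?
\end{ques}

Over a complete intersection, self-extensions of \emph{even} degree are well understood. If $\Ext^{2i}_\Lambda(N,N)=0$ for one $i>0$, then $N$ has finite projective dimension, by Auslander-Ding-Solberg \cite{ADS} for $i=1$ and Avramov-Buchweitz \cite{AB} in general. The reason is that $\Ext^2_\Lambda(N,N)$ contains canonical classes, the cohomology operators. This argument does not apply in degree one. Indeed, the module $k[\![y]\!]$ over the node $k[\![x,y]\!]/(xy)$ is rigid of infinite projective dimension.

In at most two variables, Question \ref{question} can be answered by counting lengths. In three variables that count breaks down (Example \ref{naive}). Our aim is to settle this case.

\subsection{The main result}

Throughout the paper, $V$ is a complete discrete valuation ring with uniformizer $z$, residue field $k$ and fraction field $K$, and
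$$
R:=V[\![x,y]\!],\qquad \mm:=(x,y,z).
$$
All modules are finitely generated, and $\ell(-)$ denotes length. The \emph{complexity} $\cx_\Lambda N$ is the least integer $c\geqslant0$ such that the $i$-th Betti number of $N$ over $\Lambda$ is $O(i^{c-1})$. Over an Artinian local ring, it is zero exactly when $N$ is free.

\begin{thm}[Theorem \ref{main}]\label{main intro}
Let $\Lambda=R/(f_1,f_2,f_3)$, where $f_1,f_2,f_3\in\mm$ is a regular sequence. For any $\Lambda$-module $N$, we have
$$
\ell\big(\Ext^1_\Lambda(N,N)\big)\geqslant\cx_\Lambda N.
$$
In particular, every rigid $\Lambda$-module is free.
\end{thm}

Equality holds for $N=k$. By Cohen's structure theorem, the result covers every Artinian local complete intersection of embedding dimension at most three which contains a field, of any characteristic. It also covers those which are \emph{unramified}, i.e.~whose residue characteristic does not lie in the square of the maximal ideal. No grading is assumed on $\Lambda$ or $N$. We do not answer Question \ref{question} in four or more variables, nor for the remaining rings of mixed characteristic (Remark \ref{limits}).

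\subsection{The cyclic case}

For a module $N$ of finite length over $R$, we write
$$
e_i(N):=\ell\big(\Ext^i_R(N,N)\big).
$$
Suppose $f\in R$ annihilates $N$. Multiplication by $f$ on the middle term of a self-extension of $N$ induces a map from the quotient to the submodule. This defines
$$
\partial_f:\Ext^1_R(N,N)\to\End_R(N),
$$
and $\Ext^1_\Lambda(N,N)$ is the common kernel of $\partial_{f_1},\partial_{f_2},\partial_{f_3}$. One would therefore like to have $e_1(N)\geqslant3e_0(N)$. This does hold when $N=R/J$ is cyclic, in which case $\Ext^1_R(N,N)=\Hom_R(J,R/J)$.

\begin{prop}[Proposition \ref{tangent}]\label{tangent intro}
For any ideal $J\subseteq R$ of finite colength $n$, we have $\ell(\Hom_R(J,R/J))\geqslant3n$.
\end{prop}

Over a field, the left hand side is the dimension of a tangent space to the Hilbert scheme of $n$ points on $\mathbb{A}^3$. The bound does not follow from semicontinuity, because not every such ideal is smoothable \cite{Iarrobino}. We know of no published proof and give one in Section \ref{sec:cyclic}.

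\subsection{The general case}

For non-cyclic modules, the inequality $e_1\geqslant3e_0$ is false. We replace it by an inequality which involves the choice of a divisor $\{f=0\}$ containing the module. Let $u_f(N)$ denote the length of the image of $\partial_f$.

\begin{thm}[Theorem \ref{inequality}]\label{inequality intro}
Let $0\neq f\in\mm$ and let $N$ be a module of finite length over $S=R/(f)$.
\begin{enumerate}
\item[(a)] If $\pd_SN<\infty$, then $e_1(N)=2e_0(N)+u_f(N)$.
\item[(b)] If $\pd_SN=\infty$, then $u_f(N)<e_0(N)$ and $e_1(N)\geqslant e_0(N)+2u_f(N)+2$.
\end{enumerate}
\end{thm}

The idea is to consider the alternating sum of the lengths of $\Ext^i_S(N,N)$ for $0\leqslant i\leqslant3$. This number does not change when $N$ is enlarged by a module of finite length and finite projective dimension, and every $N$ can be enlarged in this way to a cyclic module. Theorem \ref{inequality intro} says that if $e_1(N)$ falls short of $3e_0(N)$, then each $\partial_{f_i}$ has a cokernel of length at least half the deficit. Since there are three equations, the cokernels outweigh the deficit, and Theorem \ref{main intro} follows. \\

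Several ingredients have predecessors. Huneke-Iyengar-Wiegand \cite{HIW} relate rigid ideals in dimension one to lengths of twisted conormal modules, which are the Matlis duals of the modules in Proposition \ref{tangent intro}. For cyclic modules, the comparison of deformations on a variety and on a divisor is governed by the tautological section on the Hilbert scheme, as in Cao-Kool \cite{CK} (Remark \ref{section}). Our passage to cyclic modules is an explicit Bourbaki sequence, cf.~Herzog-K\"uhl \cite{HK}, and our truncated Euler characteristic is a relative of Hochster's $\theta$-pairing \cite{Hochster}.

\section{The cyclic case}\label{sec:cyclic}

We regard an ideal of $R$ as a family, over $\Spec V$, of modules on the affine plane. Proposition \ref{tangent intro} then becomes a divisibility statement on a parameter space, which can be checked in codimension one.

\subsection{Review of commuting matrices}

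Let $\kappa$ be an algebraically closed field. A pair of commuting $d\times d$ matrices is the same as a $\kappa[x,y]$-module structure $E$ on $\kappa^d$. Denote by $\nN_d$ the variety of pairs of commuting nilpotent matrices, and by $\hH_d$ the variety of ideals of colength $d$ in $\kappa[x,y]$ supported at the origin. The following is due to Brian\c{c}on \cite{Briancon} and Baranovsky \cite{Baranovsky} in characteristic zero, and to Premet \cite{Premet} in all characteristics.

\begin{thm}\label{irreducible}
The varieties $\hH_d$ and $\nN_d$ are irreducible, of dimensions $d-1$ and $d^2-1$ respectively.
\end{thm}

\begin{defi}
Let $E$ be a module structure on $\kappa^d$ and let $I\subseteq\kappa[x,y]$ be an ideal of colength $d$. We call $(E,I)$ \emph{compatible} if $IE=0$ and the modules $E$ and $\kappa[x,y]/I$ have the same length at every point of $\mathbb{A}^2$.
\end{defi}

The second condition says that $\det(t_0-t_1x-t_2y)\in\kappa[t_0,t_1,t_2]$ is the same for both modules. Hence compatibility is a closed condition in families.

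\begin{lem}\label{count}
The compatible pairs $(E,I)$ for which $E$ is not cyclic form a set of dimension at most $d^2+d-2$.
\end{lem}

\begin{proof}
We first consider pairs of length $l$ supported at the origin. They lie in $\nN_l\times\hH_l$, which is irreducible of dimension $l^2+l-2$ by Theorem \ref{irreducible}. We claim that the closed subset $Z$ of compatible pairs with $E$ non-cyclic has codimension at least two.

For $l=1$ the set $Z$ is empty, so let $l\geqslant2$. The non-cyclic modules form a proper closed subset $\nN'_l\subset\nN_l$, and $Z\subseteq\nN'_l\times\hH_l$. A component of $Z$ of codimension one would therefore be of the form $D\times\hH_l$, where $\dim D=l^2-2>0$. Every module in $D$ would be annihilated by both $(x,y^l)$ and $(x^l,y)$. Hence $D$ would consist of the zero pair only, which is a contradiction.

Now consider compatible pairs supported at $s$ points, with lengths $l_1,\ldots,l_s$. Such a pair is specified by the points, by a decomposition of $\kappa^d$ into subspaces of dimensions $l_i$, and by a compatible pair supported at the origin for each $i$. If $E$ is not cyclic, then one of its $s$ summands is not cyclic. By the claim, these data depend on at most
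\begin{equation*}
2s+\Big(d^2-\sum_il_i^2\Big)+\sum_i(l_i^2+l_i-2)-2=d^2+d-2
\end{equation*}
parameters.
\end{proof}

\subsection{A divisor on the parameter space}

Let $C$ be the $V$-scheme of pairs of commuting $d\times d$ matrices. A basis of $K^d$ and an ordered set of $d$ distinct points of $\mathbb{A}^2_K$ determine a pair of matrices, diagonal in this basis, together with the ideal of the points. This defines a morphism
\begin{equation}\label{diagonal}
\mathrm{GL}_{d,K}\times\big\{(p_1,\ldots,p_d)\in(\mathbb{A}^2_K)^d\ \big|\ p_i\neq p_j\textrm{ for }i\neq j\big\}\to C\times_V\Hilb^d(\mathbb{A}^2_V).
\end{equation}
Let $X$ be the closure of its image, with the reduced structure. Then $X$ is integral, flat and of finite type over $V$, and all its geometric points are compatible pairs. The non-empty fibres of \eqref{diagonal} have dimension $d$. So the generic fibre of $X$, and hence also every component of its special fibre, has dimension $d^2+d$.

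On $Y:=X\times_V\mathbb{A}^d_V$ we have a tautological module $\eE=\oO_Y^d$ and a tautological quotient algebra $\aA$ of $\oO_Y[x,y]$, which is locally free of rank $d$. Since $Y$ is reduced, $\eE$ is an $\aA$-module. The second factor of $Y$ provides a section $v$ of $\eE$, and we define
$$
\phi:\aA\to\eE,\quad a\mapsto av,\qquad\Delta:=\det\phi.
$$

\begin{prop}\label{divisor}
Let $\eta\in Y$ be a point of codimension one at which $\Delta$ vanishes. Then $\oO_{Y,\eta}$ is a discrete valuation ring and $\Delta$ is a uniformizer.
\end{prop}

\begin{proof}
Since $Y\to X$ is flat, the image $\xi$ of $\eta$ has codimension at most one. Suppose it has codimension one. Then the closure of $\xi$ in its fibre over $\Spec V$ has dimension at least $d^2+d-1$. By Lemma \ref{count}, the module at a geometric point over $\xi$ is cyclic. For a generator $v$, the map $\phi$ is surjective and hence bijective. So $\Delta$ does not vanish identically on the fibre of $Y$ over $\xi$. But $\eta$ is the generic point of this fibre, which is a contradiction.

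Therefore $\xi$ is the generic point of $X$, and $\oO_{Y,\eta}$ is the localization of a polynomial ring $\kappa(\xi)[v_1,\ldots,v_d]$ at a prime of height one. Over the algebraic closure of $\kappa(\xi)$, both $\aA$ and $\eE$ are sums of $d$ lines supported at distinct points. Up to a scalar, $\Delta$ is then the product of the $d$ coordinates of $v$ in an eigenbasis. Hence $\Delta$ is square-free.
\end{proof}

\subsection{Proof for cyclic modules}

\begin{prop}\label{tangent}
For any ideal $J\subseteq R$ of finite colength $n$, we have $\ell(\Hom_R(J,R/J))\geqslant3n$.
\end{prop}

\begin{proof}
We first associate a $V$-point of $Y$ to $J$. Choose $L\geqslant1$ with $\mm^L\subseteq J$, and set
$$
a:=\prod_{i=1}^L(x-z^i),\qquad b:=\prod_{i=1}^L(y-z^i),\qquad A:=R/(a,b)=V[x,y]/(a,b).
$$
Then $a,b\in J$, the algebra $A$ is free over $V$ of rank $d:=L^2$, and $A\otimes K$ is the ring of $d$ distinct $K$-points. Since $A$ is a complete intersection, $A^*:=\Hom_V(A,V)$ is a free $A$-module on one generator $\tau$. The ideal $M:=J/(a,b)$ of $A$ is also free of rank $d$ over $V$, and $M\otimes K=A\otimes K$. After choosing a basis of $M^*$, the triple
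$$
E=M^*,\qquad I=(a,b),\qquad v=\tau|_M
$$
defines a section $\sigma:\Spec V\to Y$, because $(E,I)\otimes K$ lies in the image of \eqref{diagonal}. Along $\sigma$, the transpose of $\phi$ is the inclusion $M\hookrightarrow A\cong A^*$.

Next, we spread out the module $\Hom_R(J,R/J)$, or rather its dual. Choose an affine open neighbourhood $\Spec T\subseteq Y$ of the closed point of $\sigma$, on which $\aA$ is free over $T$ and $\aA^*\cong\aA$ as an $\aA$-module. This is possible by Nakayama's lemma. Fix such an isomorphism and regard the transpose of $\phi$ as an $\aA$-linear map $\phi^*:\eE^*\to\aA$. Define
$$
\jJ:=T[x,y]\times_{\aA}\eE^*,\qquad\fF:=\jJ\otimes_{T[x,y]}\coker\phi.
$$
Then $\fF$ is a finitely generated $T$-module. The module $\jJ$ is the kernel of a surjection $T[x,y]\oplus\eE^*\to\aA$ which splits over $T$. Hence the formation of $\jJ$, and of $\fF$, commutes with any base change.

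Let $T\to O$ be any homomorphism to a discrete valuation ring which does not send $\Delta$ to zero. Then $\phi^*_O$ is injective. So $\jJ_O$ is an ideal of $O[x,y]$, and
$$
B_O:=O[x,y]/\jJ_O=\coker\phi^*_O
$$
has length $\ord_O\Delta$ over $O$. Dualizing this presentation of $B_O$ gives
$$
\coker\phi_O\cong\Ext^1_O(B_O,O)\cong\Hom_O(B_O,\Frac(O)/O).
$$
By adjunction, $\Hom_O(\fF_O,\Frac(O)/O)\cong\Hom_{O[x,y]}(\jJ_O,B_O)$, and therefore
\begin{equation}\label{fibre}
\ell_O(\fF_O)=\ell_O\big(\Hom_{O[x,y]}(\jJ_O,B_O)\big).
\end{equation}

We apply this twice. Firstly, let $O=T_{\mathfrak p}$, where $\mathfrak p$ is a prime of height one containing $\Delta$. By Proposition \ref{divisor}, $B_O$ has length one. So $\jJ_O=(\Delta,x-\alpha,y-\beta)$ for some $\alpha,\beta\in O$, and \eqref{fibre} equals $3$. In terms of the zeroth Fitting ideal, this reads
\begin{equation}\label{fitting}
\Fitt_0(\fF)\,T_{\mathfrak p}=\Delta^3\,T_{\mathfrak p}.
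\end{equation}
The domain $T$ is of finite type over $V$, hence excellent. Its normalization $\widetilde T$ is therefore finite over $T$, and primes of height one in $\widetilde T$ contract to primes of height one in $T$. It follows from \eqref{fitting} that $g/\Delta^3$ lies in $\widetilde T$ for every $g\in\Fitt_0(\fF)$.

Secondly, let $T\to V$ be given by $\sigma$. Then $B_V=R/J$, so $\ord_V\sigma^*\Delta=n$, and \eqref{fibre} equals $\ell(\Hom_R(J,R/J))$. The map $\sigma^*$ extends to $T[1/\Delta]\to K$. For $g\in\Fitt_0(\fF)$, it sends $g/\Delta^3$ to an element which is integral over $V$, i.e.~to an element of $V$. Since Fitting ideals commute with base change, we obtain
$$
\big(z^{\ell(\fF_V)}\big)=\Fitt_0(\fF_V)\subseteq\big(z^{3n}\big),
$$
which is the desired inequality.
\end{proof}

\section{The general case}

In this section we fix $0\neq f\in\mm$ and set $S:=R/(f)$. This is a Gorenstein ring of dimension two, which need not be reduced. For a module $N$ of finite length, $N^\vee$ denotes its Matlis dual. We use the standard isomorphisms
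\begin{equation}\label{duality}
\Ext^3_R(N,R)\cong N^\vee,\qquad\Ext^3_R(N,M)\cong N^\vee\otimes_RM\cong\Hom_R(M,N)^\vee,
\end{equation}
which are natural in the $R$-module $M$. In particular, $e_3(N)=e_0(N)$.

\subsection{Review of change of rings}

We recall the construction of Shamash \cite{Shamash}, in the form given by Eisenbud \cite[Sect.~7]{Eisenbud}. Let $M$ be an $S$-module and let $F$ be a free resolution of $M$ over $R$, with differential $h_0$. There are maps $h_j:F\to F$ of degree $2j-1$, for $j\geqslant1$, such that
$$
h_0h_1+h_1h_0=f,\qquad\sum_{i+j=l}h_ih_j=0\quad\textrm{for }l\geqslant2.
$$
For any such system, the modules $(F_i\oplus F_{i-2}\oplus F_{i-4}\oplus\cdots)\otimes S$ with differential $\sum_jh_j$ form a free resolution of $M$ over $S$. It contains $F\otimes S$ as a subcomplex, and the quotient is the same resolution shifted by two. For any $S$-module $M'$, we get a long exact sequence
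\begin{equation}\label{LES}
\to\Ext^{i-2}_S(M,M')\to\Ext^i_S(M,M')\xrightarrow{\rho_i}\Ext^i_R(M,M')\xrightarrow{\delta_i}\Ext^{i-1}_S(M,M')\to,
\end{equation}
which is natural in $M'$. By construction, $\rho_{i-1}\delta_i$ sends the class of a cocycle $c:F_i\to M'$ to the class of $ch_1$.

Let $0\to M'\to M''\to M\to0$ be an extension of $R$-modules. It is represented by $c=\beta h_0$, where $\beta:F_0\to M''$ lifts the augmentation. Then $ch_1=f\beta$. For $M=M'=N$, this shows that $\delta_1$ is the map $\partial_f$ of the introduction.

\begin{defi}
Let $N$ be an $S$-module of finite length and take $M=M'=N$ in \eqref{LES}. We define
$$
u_f(N):=\ell(\mathrm{im}\,\delta_1),\qquad u'_f(N):=\ell(\mathrm{im}\,\delta_3).
$$
For any two $S$-modules $M,M'$ of finite length, we define
$$
\psi(M,M'):=\sum_{i=0}^3(-1)^i\,\ell\big(\Ext^i_S(M,M')\big).
$$
\end{defi}

\begin{rmk}\label{section}
For $N=R/J$ of length $n$, the map $\partial_f:\Hom_R(J,R/J)\to R/J$ is evaluation at $f$. In the geometric setting, it is the derivative of the section of the rank $n$ tautological bundle which cuts out the Hilbert scheme of the divisor \cite[Prop.~2.4]{CK}. The bound $u_f(N)\leqslant n$ expresses that $n$ equations suffice.
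\end{rmk}

\subsection{Preparation on the truncated Euler characteristic}

\begin{lem}\label{formula}
Let $N$ be an $S$-module of finite length, and abbreviate $e_i=e_i(N)$, $u=u_f(N)$, $u'=u'_f(N)$. Then the following hold:
\begin{enumerate}
\item[(a)] $\psi(N,N)=e_0-e_1+u+u'$.
\item[(b)] $u\leqslant u'\leqslant e_0$.
\item[(c)] $u'=e_0$ if and only if $\pd_SN<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a resolution $F$ of length three. We write $\Ext^i_R$ and $\Ext^i_S$ for the self-extension modules of $N$, and $s_i:=\ell(\Ext^i_S)$. Sequence \eqref{LES} reads
\begin{align*}
0&\to\Ext^1_S\to\Ext^1_R\xrightarrow{\delta_1}\Ext^0_S\to\Ext^2_S\to\Ext^2_R\to\Ext^1_S\to\\
&\to\Ext^3_S\xrightarrow{\rho_3}\Ext^3_R\xrightarrow{\delta_3}\Ext^2_S\to\Ext^4_S\to0.
\end{align*}

(a) The alternating sum of the ranks of the $F_i$ is zero, so $e_0-e_1+e_2-e_3=0$. As $s_0=e_0$, taking the alternating sum of lengths in the above sequence gives $s_3=s_4$. The two ends of the sequence give $s_1=e_1-u$ and $s_2-s_4=u'$. The formula follows.

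(b) We have $u'\leqslant e_3=e_0$. For the other inequality, it suffices to show that the image of $\rho_2\delta_3:\Ext^3_R\to\Ext^2_R$ has length $u$. The modules $G_i:=\Hom_R(F_{3-i},R)$ form a free resolution of $N^\vee$, and the transposes $h_j^*$ satisfy the same identities as the $h_j$. Under the identification $\Hom_R(F_{3-i},N)=G_i\otimes N$, the map $\rho_2\delta_3$ becomes the map
\begin{equation}\label{tormap}
\Tor_0^R(N^\vee,N)\to\Tor_1^R(N^\vee,N)
\end{equation}
induced by $h_1^*:G_0\to G_1$. The associated resolution of $N^\vee$ over $S$ begins with
$$
(G_2\oplus G_0)\otimes S\xrightarrow{(h_0^*,\,h_1^*)}G_1\otimes S\xrightarrow{h_0^*}G_0\otimes S.
$$
Hence the cokernel of \eqref{tormap} is $\Tor_1^S(N^\vee,N)$. The modules $\Tor_1^R(N^\vee,N)$ and $\Tor_1^S(N^\vee,N)$ are Matlis dual to $\Ext^1_R$ and $\Ext^1_S$. So the image of \eqref{tormap} has length $e_1-s_1=u$.

(c) Since $e_3=e_0$, we have $u'=e_0$ if and only if $\rho_3=0$. If $\pd_SN<\infty$, then $\pd_SN\leqslant2$, so $\Ext^3_S=0$ and $\rho_3=0$.

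Suppose $\pd_SN=\infty$, and let $\Omega^i$ denote the $i$-th syzygy of $N$ over $S$. As $\Omega^2$ is not free, there is a nonzero class
$$
c\in\Ext^1_S(\Omega^2,\Omega^3)=\Ext^3_S(N,\Omega^3).
$$
The module $\Omega^3$ has depth two, so $\Ext^1_S(N,\Omega^3)=0$. By \eqref{LES}, the image $\rho_3(c)$ of $c$ in $\Ext^3_R(N,\Omega^3)=N^\vee\otimes\Omega^3$ is nonzero. By \eqref{duality}, it pairs non-trivially with some homomorphism $g:\Omega^3\to N$. This pairing factors through $1\otimes g:N^\vee\otimes\Omega^3\to N^\vee\otimes N$. By naturality, $\rho_3(g_*c)=g_*\rho_3(c)\neq0$ in $\Ext^3_R(N,N)$.
\end{proof}

\begin{lem}\label{invariance}
Let $0\to N\to B\to P\to0$ be an exact sequence of $S$-modules of finite length with $\pd_SP<\infty$. Then $\psi(N,N)=\psi(B,B)$.
\end{lem}

\begin{proof}
Let $M$ be any $S$-module of finite length. The module $P$ has a free resolution of length two, and the alternating sum of its ranks is zero. Hence
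$$
\Ext^i_S(P,M)=0\quad\textrm{for }i\geqslant3,\qquad\psi(P,M)=0.
$$
Since $S$ is Gorenstein, the dual complex is a free resolution of $\Ext^2_S(P,S)\cong P^\vee$. Using $\Ext^i_S(M,P)\cong\Ext^i_S(P^\vee,M^\vee)$, we also get
$$
\Ext^i_S(M,P)=0\quad\textrm{for }i\geqslant3,\qquad\psi(M,P)=0.
$$
The long exact sequences in both variables therefore remain exact when truncated after degree three. They give $\psi(B,M)=\psi(N,M)$ and $\psi(M,B)=\psi(M,N)$. Consequently $\psi(B,B)=\psi(N,B)=\psi(N,N)$.
\end{proof}

\subsection{Reduction to cyclic modules}

\begin{lem}\label{bourbaki}
For any nonzero $S$-module $N$ of finite length, there is an exact sequence $0\to N\to B\to P\to0$ of $S$-modules of finite length, where $B$ is cyclic and $\pd_SP<\infty$.
\end{lem}

\begin{proof}
Since $S$ is Cohen-Macaulay of dimension two, the annihilator of $N$ contains an ideal $\qq\subset S$ generated by a regular sequence of length two. For each $j\geqslant0$, the module $\qq^j/\qq^{j+1}$ is free of rank $j+1$ over $S/\qq$. If $N$ is generated by $r$ elements, it is therefore a quotient of $\qq^{r-1}/\qq^r$. In other words, $N\cong\qq^{r-1}/\mathfrak b$ for an ideal $\mathfrak b$ with $\qq^r\subseteq\mathfrak b\subseteq\qq^{r-1}$. Take
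$$
B:=S/\mathfrak b,\qquad P:=S/\qq^{r-1}.
$$
The module $P$ is an iterated extension of copies of $S/\qq$, so it has finite projective dimension.
\end{proof}

Combining these lemmas with Proposition \ref{tangent}, we obtain the following:

\begin{thm}\label{inequality}
Let $N$ be an $S$-module of finite length.
\begin{enumerate}
\item[(a)] If $\pd_SN<\infty$, then $e_1(N)=2e_0(N)+u_f(N)$.
\item[(b)] If $\pd_SN=\infty$, then $u_f(N)<e_0(N)$ and $e_1(N)\geqslant e_0(N)+2u_f(N)+2$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We have $\psi(N,N)=0$, as in the proof of Lemma \ref{invariance}. The claim follows from Lemma \ref{formula} (a) and (c).

(b) The first inequality follows from Lemma \ref{formula} (b) and (c). For the second, take $B$ as in Lemma \ref{bourbaki}, write $B=R/J$ and let $n:=\ell(B)$. Then $e_0(B)=n$, and Proposition \ref{tangent} gives
$$
e_1(B)=\ell(\Hom_R(J,B))\geqslant3n.
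$$
Moreover $\pd_SB=\infty$, so $u_f(B)\leqslant u'_f(B)\leqslant n-1$. Lemma \ref{formula} (a) yields
$$
\psi(B,B)\leqslant n-3n+2(n-1)=-2.
$$
Applying Lemma \ref{formula} to $N$, and then Lemma \ref{invariance}, we conclude
\begin{equation*}
e_0(N)-e_1(N)+2u_f(N)\leqslant\psi(N,N)=\psi(B,B)\leqslant-2.\qedhere
\end{equation*}
\end{proof}

\begin{exam}
Let $f\in\mm^2$ and $N=k$. Then $e_0=1$, $e_1=3$ and $u_f=0$, so the second inequality in (b) is an equality.
\end{exam}

\section{Application to rigid modules}

In this section, $\Lambda=R/(f_1,f_2,f_3)$ for a regular sequence $f_1,f_2,f_3\in\mm$, and $N$ is a $\Lambda$-module. A self-extension of $N$ over $R$ is a $\Lambda$-module exactly when it is annihilated by all $f_i$. So there is an exact sequence
\begin{equation}\label{four term}
0\to\Ext^1_\Lambda(N,N)\to\Ext^1_R(N,N)\xrightarrow{(\partial_{f_1},\partial_{f_2},\partial_{f_3})}\End_R(N)^{\oplus3}\to Q\to0,
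\end{equation}
which defines the module $Q$.

\subsection{Cohomology operators}

We recall the operators of Gulliksen \cite{Gulliksen} and Eisenbud \cite{Eisenbud}; see also \cite[Sect.~9.1]{Avramov}. Let $\varepsilon:L\to N$ be a free resolution over $\Lambda$. Lift it to a sequence of free $R$-modules $\widetilde L_i$ and maps $\widetilde d$, and write
$$
\widetilde d^{\,2}=f_1\widetilde t_1+f_2\widetilde t_2+f_3\widetilde t_3.
$$
The reductions $t_i$ of the $\widetilde t_i$ are chain maps of degree $-2$ on $L$, which commute up to homotopy. They represent classes
$$
\chi_i:=[\varepsilon t_i]\in\Ext^2_\Lambda(N,N).
$$
Gulliksen's theorem states that composition with these classes makes $\Ext^*_\Lambda(N,k)$ a finitely generated graded module over a polynomial ring in three variables over $k$. In particular, $\cx_\Lambda N\leqslant3$. The same theorem holds for the quotient of any local ring by a regular sequence, provided $N$ has finite projective dimension over that ring. Applied to $R/(f_1)$ and the sequence $f_2,f_3$, it gives
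\begin{equation}\label{cx two}
\pd_{R/(f_1)}N<\infty\quad\Longrightarrow\quad\cx_\Lambda N\leqslant2.
\end{equation}

\begin{lem}\label{cokernel}
We have $\ell(Q)\geqslant\cx_\Lambda N$.
\end{lem}

\begin{proof}
We claim that the map
$$
\End_R(N)^{\oplus3}\to\Ext^2_\Lambda(N,N),\qquad(g_1,g_2,g_3)\mapsto\sum_ig_i\chi_i
$$
factors through $Q$. Let $0\to N\to M\to N\to0$ be an extension over $R$, and let $g_i$ be its image under $\partial_{f_i}$. Lift the augmentation to $\beta:\widetilde L_0\to M$. Then $\gamma:=\beta\widetilde d$ maps $\widetilde L_1$ into the submodule $N$, and on $\widetilde L_2$ we have
$$
\gamma\widetilde d=\sum_if_i\,\beta\,\widetilde t_i=\sum_ig_i\,\varepsilon\,t_i.
$$
So the right hand side is a coboundary, which proves the claim.

It follows that $\Lambda\chi_1+\Lambda\chi_2+\Lambda\chi_3$ has length at most $\ell(Q)$. It is therefore generated by at most $\ell(Q)$ of the $\chi_i$. The remaining operators act on $\Ext^*_\Lambda(N,k)$ as $k$-linear combinations of these. Hence $\Ext^*_\Lambda(N,k)$ is finitely generated over a polynomial ring in at most $\ell(Q)$ variables.
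\end{proof}

\subsection{Proof of the main result}

\begin{thm}\label{main}
For any $\Lambda$-module $N$, we have $\ell(\Ext^1_\Lambda(N,N))\geqslant\cx_\Lambda N$. In particular, every rigid $\Lambda$-module is free.
\end{thm}

\begin{proof}
Write $e_i=e_i(N)$. Order the equations such that $u_{f_1}(N)\geqslant u_{f_i}(N)$ for $i=2,3$, and set
$$
S:=R/(f_1),\qquad c:=e_0-u_{f_1}(N)\geqslant0.
$$
The image of $(\partial_{f_1},\partial_{f_2},\partial_{f_3})$ is contained in the direct sum of the three separate images. Together with \eqref{four term}, this gives
\begin{equation}\label{count lengths}
\ell(Q)\geqslant3c,\qquad\ell\big(\Ext^1_\Lambda(N,N)\big)=e_1-3e_0+\ell(Q).
\end{equation}

Suppose $\pd_SN=\infty$. By Theorem \ref{inequality} (b), we have $c\geqslant1$ and $e_1\geqslant3e_0-2c+2$. So \eqref{count lengths} implies
$$
\ell\big(\Ext^1_\Lambda(N,N)\big)\geqslant c+2\geqslant3\geqslant\cx_\Lambda N.
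$$

Suppose $\pd_SN<\infty$. By Theorem \ref{inequality} (a), we have $e_1=3e_0-c$, and hence
$$
\ell\big(\Ext^1_\Lambda(N,N)\big)=\ell(Q)-c.
$$
If $c=0$, we are done by Lemma \ref{cokernel}. If $c\geqslant1$, then $\ell(Q)-c\geqslant2c\geqslant2$, and we are done by \eqref{cx two}.

Finally, a rigid module has complexity zero, i.e.~finite projective dimension. Since $\Lambda$ is Artinian, it is free.
\end{proof}

\begin{exam}\label{naive}
Over a regular local ring of dimension two, every module of finite length satisfies $e_1=2e_0$. In two variables, the analogue of \eqref{four term} thus gives $\ell(\Ext^1_\Lambda(N,N))=\ell(Q)$, and Lemma \ref{cokernel} suffices.

In three variables, even the inequality $e_1\geqslant3e_0$ fails. Let $\Lambda=k[x,y,z]/(x^2,y^2,z^2)$ and $B=\Lambda/(xyz)$. The Betti numbers of $B$ over $R=k[\![x,y,z]\!]$ are $1,4,6,3$. So $\Hom_R(B,k)$ and $\Hom_R(k,B)$ have dimensions $1$ and $3$, while $\Ext^1_R(B,k)$ and $\Ext^1_R(k,B)$ have dimensions $4$ and $6$. For $N=B\oplus k^{\oplus j}$, we find
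$$
e_1(N)-3e_0(N)=e_1(B)-3e_0(B)-2j,
$$
which is unbounded below.
\end{exam}

\begin{rmk}\label{limits}
The proof does not extend to four variables, where the analogue of Proposition \ref{tangent} is false. Indeed, Iarrobino-Emsalem \cite{IE} found ideals of colength $8$ whose tangent space has dimension $25<32$.

The hypothesis $R=V[\![x,y]\!]$ is used only in Section \ref{sec:cyclic}. Theorems \ref{inequality} and \ref{main} therefore hold over any three-dimensional regular local ring for which Proposition \ref{tangent} holds.
\end{rmk}

\end{document}
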